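\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\E}{\mathbb E}

\title{Strong dispersive shock waves in non-integrable discrete conservation laws: a rigorous quasi-continuum approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the dispersive shock wave (DSW) of the lattice $\dot u_n+u_n^p(u_{n+1}-u_{n-1})=0$, which is non-integrable for $p\neq1,2$. Its existing descriptions are formal, and the scalar quasi-continuum models proposed for it lose accuracy at large jumps. For every $0<p<2$, we prove that a step into vacuum evolves into an explicit self-similar period-two wave, described by a two-component quasi-continuum model. The approximation holds for all time, with average error $O(t^{-1/8})$ per site, and determines both envelopes of the DSW as well as its edge. For $1<p<2$ it extends to a small positive right state, on a time interval that grows as a power of the ratio of the two states. It also extends, for all time, to jumps of any size if the right state is held fixed. The range of exponents is sharp: for $p>2$, large jumps blow up in finite time.
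\end{abstract}

\tableofcontents

\section{Introduction}

When a compressive step evolves in a dispersive lattice, it usually spreads into an expanding train of oscillations known as a dispersive shock wave. The standard tools for its analysis are Whitham modulation theory and the DSW fitting method \cite{El,EH}. These tools are formal. For integrable models such as the Toda lattice, the long-time behavior can be established by inverse scattering \cite{VDO}. Much less is known without integrability, as Sprenger et al.\ \cite{Sprenger} point out for discrete conservation laws.

Yang \cite{Yang} investigated the Riemann problem for
\begin{equation}\label{lattice}
\frac{du_n}{dt}+u_n^{p}\,(u_{n+1}-u_{n-1})=0,\qquad p>0 ,
\end{equation}
which is integrable only for $p=1,2$ \cite{Yamilov}. That work proposed two scalar quasi-continuum models, predicted the DSW edges by fitting, and tested the predictions numerically. It reported that both models fail for $p>1$ and large jumps, and asked for a model suited to that regime. A similar study of the discrete modified KdV equation followed in \cite{Yang2}.

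The present work concerns large jumps, where the oscillations have period two. Modulation equations for period-two oscillations were derived and studied by Levermore and Liu \cite{LL} and by Turner and Rosales \cite{TR}; see also \cite{Sprenger}. For $p=1,2$, Adler and Shabat \cite{AS} solved the step into vacuum exactly. The closest earlier work is that of Adler and Suleimanov \cite{ASu}. They constructed formal self-similar expansions for $p=1$ and studied a constant boundary value numerically. They also suggested that self-similar waves are typical of the lattices $\dot u_n=r(u_n)(u_{n+1}-u_{n-1})$.

We claim no novelty for the shape of the limiting profile. Our contribution is a proof that the lattice solution with exact step data follows it, for every $0<p<2$. To our knowledge, no such result was available for a non-integrable lattice of this family. The proof builds on the relative entropy method \cite{Dafermos,DiPerna}, on its refinement by weights and shifts \cite{KV}, and on Lagrangian mass coordinates \cite{Wagner}. The new ingredients are a family of sharp inequalities for neighboring sites, and a singular weight that combines them without loss.

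Section \ref{s:model} describes the model and states the results. Section \ref{s:qc} presents the quasi-continuum model and its self-similar solution, and section \ref{s:cons} gives the conservation laws and a priori bounds. Sections \ref{s:ineq} and \ref{s:frame} contain the two main estimates. We prove the approximation theorem in section \ref{s:dsw} and blow-up in section \ref{s:blow}. Section \ref{s:fit} compares the results with DSW fitting, and section \ref{s:concl} lists open problems.

\section{Model description}\label{s:model}

We solve \eqref{lattice} with the Riemann data
\begin{equation}\label{data}
u_n(0)=u^-\quad(n\le0),\qquad u_n(0)=u^+\quad(n\ge1),\qquad 0\le u^+<u^- .
\end{equation}
If $u^+=0$, the sites $n\ge1$ stay empty. We also consider the \emph{clamped} problem, in which $u_n(t)\equiv u^+$ is imposed for $n\ge1$ and \eqref{lattice} holds for $n\le0$.

For $p\geq1$ these problems have a unique locally bounded solution. For $p<1$ the equation is not Lipschitz at $u=0$, so a convention is needed. We keep the sites $n\ge1$ empty when $u^+=0$, and on $n\le0$ we use the conservative form \eqref{half} below. This selects a unique nonnegative $C^1$ solution of \eqref{lattice}, which agrees with the positive solution on $n\le0$ for as long as the latter exists.

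Let $\gamma=1-p/2$ and $\tau=(u^-)^pt$. For $0\le b<1$ and $\xi\ge0$, define
\begin{equation}\label{Theta}
\Theta_b(\xi)=\min\Big\{1-b^{\gamma},\ \big[1-(\xi/2)^{2/p-1}\big]_+^{1/2}\Big\}.
\end{equation}

\begin{theorem}\label{t:main}
In each case below, the solution exists on the stated time interval and satisfies
\begin{equation}\label{main}
\sum_{n\le0}\left|\Big(\frac{u_n(t)}{u^-}\Big)^{\gamma}-1-(-1)^n\,\Theta_b\Big(\frac{|n|}{\tau}\Big)\right|\le C\tau^{7/8},
\end{equation}
where $C$ depends only on $p$ and $b$.
\begin{itemize}
\item[(a)] The Riemann problem with $0<p<2$ and $u^+=0$. Here $b=0$ and $\tau\ge1$ is arbitrary.
\item[(b)] The Riemann problem with $1<p<2$ and $u^+>0$. Here $b=0$ and
\[
1\le\tau\le\kappa_p\,(u^-/u^+)^{\mu},\qquad \mu=\frac{(p-1)(2-p)}{3-p},
\]
where $\kappa_p>0$ depends only on $p$.
\item[(c)] The clamped problem with $0<p<2$ and any jump. Here $b=u^+/u^-$ and $\tau\ge1$ is arbitrary.
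\end{itemize}
\end{theorem}

The wave occupies about $2\tau$ sites, so the average error per site is $O(\tau^{-1/8})$.

\begin{theorem}\label{t:blow}
If $p>2$ and $u^+/u^-\ge0$ is small enough, depending on $p$, the solution of the Riemann problem becomes unbounded no later than $\tau=2\cdot3^{1/(p-2)}/(p-1)$.
\end{theorem}

For $p=2$ and $u^+=0$, the site $n=0$ grows exponentially \cite{AS}. The range $0<p<2$ in Theorem \ref{t:main} therefore cannot be enlarged.

\paragraph{Conservative form.} By scaling we take $u^-=1$. From now on we label the sites by $j=1-n$, so that
\[
\dot u_j=u_j^p(u_{j+1}-u_{j-1}).
\]
Until section \ref{s:blow} we assume $0<p<2$. Set
\[
V(u)=\int_1^u s^{-p}ds,\qquad f(v)=\big(1+(1-p)v\big)_+^{1/(1-p)},\qquad F(v)=\int_0^vf=\frac{f(v)^{2-p}-1}{2-p}.
\]
For $p=1$ we take $f(v)=e^v$, and for $p>1$ we require $v<1/(p-1)$. Then $f$ is $C^1$, $f'=f^p$ and $f(V(u))=u$. On $j\ge1$ the lattice becomes a discrete conservation law of the type studied in \cite{TR,Herrmann}:
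\begin{equation}\label{half}
\dot v_j=u_{j+1}-u_{j-1},\qquad u_j=f(v_j),\qquad v_j(0)=0 .
\end{equation}
We regard $u_0(t)\in[0,1]$ as a given continuous function. We will prove \eqref{main} at any time $t\ge1$ for which
\begin{equation}\label{hyp}
u_0\equiv b,\qquad\text{or}\qquad b=0\ \text{ and }\ \int_0^tu_0\,ds\le1 .
\end{equation}
Throughout, $C$ denotes positive constants that depend only on $p$ and $b$.

\section{Quasi-continuum approximation}\label{s:qc}

We assign separate slowly varying fields, $\alpha$ and $\beta$, to odd and even $j$. With $X=\epsilon j$ and $T=\epsilon t$, the leading order of \eqref{half} is the period-two modulation system of \cite{TR},
\begin{equation}\label{qc}
\alpha_T=2\alpha^p\beta_X,\qquad \beta_T=2\beta^p\alpha_X .
\end{equation}
Its characteristic speeds are $\pm2(\alpha\beta)^{p/2}$ and its Riemann invariants are $\alpha^\gamma\pm\beta^\gamma$. The centered fan attached to the state $(1,1)$ is
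\begin{equation}\label{fan}
\alpha=(1+\theta)^{1/\gamma},\qquad \beta=(1-\theta)^{1/\gamma},\qquad \frac XT=2\lambda,\qquad \lambda=(\alpha\beta)^{p/2},\qquad 0\le\theta\le1 .
\end{equation}
It reaches $\beta=b$ at $\theta^*=1-b^\gamma$. Solving for $\theta$ gives \eqref{Theta}.

From now on $\alpha,\beta,\lambda$ are these functions of $\theta$, and a prime on a function of $\theta$ means $d/d\theta$. Write $V_\alpha=V(\alpha)$, $V_\beta=V(\beta)$ and $\bar V=(V_\alpha+V_\beta)/2$. Then
\begin{equation}\label{ode}
V_\alpha'=\alpha^{-p/2}/\gamma,\qquad V_\beta'=-\beta^{-p/2}/\gamma,\qquad \lambda V_\alpha'=-\beta',\qquad \lambda V_\beta'=-\alpha' .
\end{equation}
In particular, $\bar V$ is decreasing and nonpositive.

\paragraph{The weight.} Define
\[
\omega=\frac1{\alpha-\beta},\qquad c=\frac{\alpha\beta^{p/2}+\beta\alpha^{p/2}}{\alpha^{p/2}+\beta^{p/2}}=\frac{2\lambda}{\alpha^{p/2}+\beta^{p/2}} .
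\]
We have $C^{-1}\le\omega\le1/\theta$ and $-C\theta^{-2}\le\omega'<0$. Since $\alpha'=\alpha^{p/2}/\gamma$ and $\beta'=-\beta^{p/2}/\gamma$,
\begin{equation}\label{weight}
\omega\alpha=\omega\beta+1,\qquad (\omega\alpha)'=(\omega\beta)'=c\,\omega' .
\end{equation}

\paragraph{Relative entropy.} For $U>0$, let
\[
\eta(v|U)=F(v)-F(V(U))-U\,(v-V(U))=F(v)-Uv+\eta(0|U).
\]
It extends continuously to $U=0$. With $u=f(v)$,
\begin{equation}\label{coerc}
\eta(v|U)\ge\int_U^u(s-U)s^{-p}ds\ge C^{-1}(u^\gamma-U^\gamma)^2 .
\end{equation}
The first inequality is an equality when $u>0$. For the second, both sides are homogeneous of degree $2-p$. At $U=1$ the ratio of the integral to $(u^\gamma-1)^2$ is positive, with a positive or infinite limit as $u\to0,1,\infty$.

We will also use
\begin{gather*}
\bar k=\tfrac12\big[F(V_\alpha)+F(V_\beta)\big]-c\bar V,\qquad \cE(v)=F(v)-cv-\bar k,\\
\cQ(x,y)=(x-c)(y-c)-(\alpha-c)(\beta-c),\qquad W=\tfrac12\omega\big[\eta(0|\alpha)+\eta(0|\beta)\big].
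\end{gather*}
Here $0\le\bar k\le C$, because $F(V_\alpha)+F(V_\beta)=2\theta^2/(2-p)$ and $c|V_\beta|\le C$. Also $\cE\ge-C$, because $\eta(v|c)\ge0$.

From \eqref{weight} we get $(\omega\,\eta(0|U))'=-\omega'[F(V_U)-cV_U]$ for $U=\alpha,\beta$. The bracket is $O(\theta^2)$. Hence $\omega\,\eta(0|\alpha)$ and $\omega\,\eta(0|\beta)$ are Lipschitz on $[0,1]$ and vanish at $\theta=0$. The same relations give
\begin{equation}\label{prim}
W'=|\omega'|\,\bar k\ge0,\qquad \big(\omega(1-\alpha)(1-\beta)\big)'=\omega'\,\cQ(1,1).
\end{equation}

\section{Conservation laws}\label{s:cons}

We call $v_j$ the mass and $F(v_j)$ the energy of site $j$. Equation \eqref{half} implies $\frac{d}{dt}F(v_j)=u_ju_{j+1}-u_{j-1}u_j$.

\begin{lemma}\label{l:apriori}
Problem \eqref{half} has a solution for as long as $u_0(t)\in[0,1]$ is given. With $N=\lceil43t\rceil+1$,
\begin{equation}\label{apriori}
\sum_{j>N}\big(|u_j-1|+|v_j|+|F(v_j)|\big)\le C,\qquad \sum_{j=1}^Nu_j^{2-p}\le C(1+t).
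\end{equation}
\end{lemma}

\begin{proof}
The equation is locally well posed in the norm $\sup_je^{2j}|v_j|$. While all $u_j\le M$, we have $|u_j-1|\le M^p|v_j|$, so this norm grows at most exponentially. It therefore suffices to prove \eqref{apriori} on the interval of existence.

Let $B_j=e^{43t-j}$. We claim that, for $j\ge1$,
\[
u_j>1-B_j\ \text{ always},\qquad u_j<1+B_j\ \text{ whenever }B_j\le e .
\]
This holds at $t=0$. On a compact time interval it also holds for all large $j$. If it fails, there is thus a first time of failure, at some site $j$. At that time the non-strict bounds still hold at every site, including $j=0$.

If the upper bound fails, then $\dot u_j\ge43B_j$. But the equation gives
\[
\dot u_j\le(1+e)^2(B_{j+1}+B_{j-1})=(1+e)^2(e+e^{-1})B_j<43B_j .
\]
If the lower bound fails, then $\dot u_j\le-43B_j$. Since $u_j\ge0$, we have $B_j\le1$ and $B_{j-1}\le e$, so the equation gives $\dot u_j\ge-(B_{j+1}+B_{j-1})>-43B_j$. Both cases are contradictory, which proves the claim and the first estimate.

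The second estimate follows from the first and from $\sum_{j\ge1}F(v_j)=t-\int_0^tu_0u_1\,ds\le t$.
\end{proof}

The mass of the odd sites is conserved separately, with flux $u_0$ at the boundary. Under \eqref{hyp}, summation gives
\begin{equation}\label{totals}
\sum_{j\ge1}\big(F(v_j)-bv_j\big)\le(1-b)^2t,\qquad (1-b)t-1\le\sum_{j\ge1\ \mathrm{odd}}v_j\le(1-b)t .
\end{equation}

For $0<\theta<1$ and integers $i\ge0$, we introduce the potential
\begin{equation}\label{ell}
\ell_i(t)=\sum_{j>i}\big(F(v_j)-cv_j\big)+\bar k\,i-\cQ(1,1)\,t .
\end{equation}
The two conservation laws become
\begin{equation}\label{elld}
\ell_{i-1}-\ell_i=\cE(v_i),\qquad \dot\ell_i=-\cQ(u_i,u_{i+1}).
\end{equation}
The plan is to show that $\ell_i$ is nonpositive, up to a small error, at a suitable moving site $i=J(\theta)$. Integration against $|\omega'|\,d\theta$ will then produce a weighted relative entropy.

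\section{Inequalities for neighboring sites}\label{s:ineq}

Fix $0<\theta<1$. We write a pair $x\ge y>0$ as $x=ge^{\phi}$, $y=ge^{-\phi}$, and denote the coordinates of $(\alpha,\beta)$ by $(g_*,\phi_*)$. Then
\[
\lambda=g_*^p,\qquad c=g_*\Gamma(\phi_*),\qquad \Gamma(\phi)=\frac{\cosh\gamma\phi}{\cosh(p\phi/2)} .
\]

For $1<p<2$ we need more notation. Let $q=p-1$ and
\[
m(u)=\frac{u^{-q}}q=\frac1q-V(u),\qquad e(u)=\frac{u^{2-p}}{2-p},\qquad G(\phi)=\frac{\cosh q\phi}q-\cosh\phi .
\]
The function $G$ is strictly decreasing, with $G(0)=(1-q)/q$. Define
\begin{gather*}
a=2g_*^{-q}\,[-G(\phi_*)]_+,\qquad d=2g_*\,[G(\phi_*)]_+,\\
\cD(x,y)=m(x)+m(y)+a,\qquad \cF(x,y)=x+y+d .
\end{gather*}
As $\theta$ increases, $g_*$ decreases and $\phi_*$ increases. So $a$ is nondecreasing, $d$ is nonincreasing, and $d\le2G(0)$.

The constants $a,d$ are chosen so that the values $\cD_*,\cF_*$ at $(\alpha,\beta)$ satisfy $\cF_*=\lambda\cD_*$. Finally, put
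\[
\nu=c\cF_*-\alpha\beta,\qquad k=\tfrac12\big[e(\alpha)+e(\beta)+c\cD_*\big].
\]
Since $c\le2\lambda$, we have $c\cD_*\le2\cF_*$, and hence $k\le C$.

\begin{lemma}\label{l:ineq}
If $0<p\le1$, then for all real $v,w$,
\begin{equation}\label{ineq1}
\lambda\big[\cE(v)+\cE(w)\big]+\cQ\big(f(v),f(w)\big)\ge0 .
\end{equation}
If $1<p<2$, then $\nu>0$, and for all $x,y>0$,
\begin{equation}\label{ineq2}
\cF(x,y)\big[e(x)+e(y)-2k\big]+\cD(x,y)\,(xy+\nu)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
In each case we show that $(\alpha,\beta)$ minimizes a symmetric function $\Xi(x,y)$ whose gradient has the form
\begin{equation}\label{grad}
\Xi_x=x^{-p}(x-\hat c)+\frac{y-\hat c}{\hat\lambda},\qquad \Xi_y=y^{-p}(y-\hat c)+\frac{x-\hat c}{\hat\lambda}.
\end{equation}
Here $\hat\lambda>0$ and $\hat c$ may depend on $(x,y)$, but $\nabla\hat c=0$ wherever $x=y=\hat c$.

At an interior minimum of such a function,
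\begin{equation}\label{crit}
\hat c=g\Gamma(\phi),\qquad \hat\lambda\ge g^p,\quad\text{with equality if }\phi>0 .
\end{equation}
Indeed, if $x\ne y$, then $\nabla\Xi=0$ is a linear system with the nonzero solution $(x-\hat c,y-\hat c)$. Its determinant vanishes, so $\hat\lambda=g^p$, and solving for $\hat c$ gives $g\Gamma(\phi)$. If $x=y$, then $\hat c=g$. The Hessian then has diagonal entries $g^{-p}$ and off-diagonal entries $1/\hat\lambda$, so $\hat\lambda\ge g^p$.

\paragraph{The case $0<p\le1$.} By the first inequality in \eqref{coerc}, it suffices to show that $(\alpha,\beta)$ minimizes
\[
\Xi=\int_c^x(s-c)s^{-p}ds+\int_c^y(s-c)s^{-p}ds+\frac{(x-c)(y-c)}{\lambda}.
\]
This function satisfies \eqref{grad} with $\hat c=c$ and $\hat\lambda=\lambda$.

For $p=1$ we have $c=\lambda=\sqrt{\alpha\beta}$ and $\Xi=c(z-1-\log z)$ with $z=xy/c^2$, so the claim is clear.

For $p<1$, the integrals grow superlinearly and $(x-c)(y-c)\ge-c(x+y)$. Thus $\Xi$ attains its minimum on $[0,\infty)^2$. The minimum is interior, since $\Xi_x\to-\infty$ as $x\to0$. Moreover, $\Gamma$ is strictly increasing. If $\phi=0$, then \eqref{crit} gives both $g=c>g_*$ and $g_*\ge g$, which is impossible. So $\phi>0$, and \eqref{crit} gives $g=g_*$ and $\phi=\phi_*$.

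\paragraph{The case $1<p<2$.} We use the identities $2\Gamma\cosh\phi=1+R_1$ and $2\Gamma\cosh q\phi=1+R_2$, where
\[
R_1(\phi)=\frac{\cosh((3-q)\phi/2)}{\cosh((1+q)\phi/2)},\qquad R_2(\phi)=\frac{\cosh((3q-1)\phi/2)}{\cosh((1+q)\phi/2)} .
\]
The first gives $\nu\ge g_*^2R_1(\phi_*)>0$. Let
\[
\Xi=e(x)+e(y)+\cD\,(xy+\nu)/\cF .
\]
Then $\Xi(\alpha,\beta)=2k$, so \eqref{ineq2} says that $(\alpha,\beta)$ is a minimizer. The function $\Xi$ tends to infinity on leaving compact subsets of $(0,\infty)^2$. It satisfies \eqref{grad} with $\hat c=(xy+\nu)/\cF$ and $\hat\lambda=\cF/\cD$. At a minimizer, \eqref{crit} therefore reads
\begin{equation}\label{crit2}
\nu=g\Gamma(\phi)\cF-g^2,\qquad d-g^pa\ge2gG(\phi),\quad\text{with equality if }\phi>0 .
\end{equation}
The point $(g_*,\phi_*)$ satisfies \eqref{crit2}. We show that it is the only solution.

\emph{Suppose $G(\phi_*)\le0$}, so that $d=0$. Then $G(\phi)\le0$, which forces $\phi>0$. Thus $a=2g^{-q}|G(\phi)|$ and $\nu=g^2R_1(\phi)$, and
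\[
a\nu^{q/2}=2|G(\phi)|\,R_1(\phi)^{q/2}.
\]
The right side is strictly increasing on $\{G\le0\}$. Hence $\phi=\phi_*$, and then $g=g_*$.

\emph{Suppose $G(\phi_*)>0$}, so that $a=0<d$. If $\phi>0$, then $d=2gG(\phi)$ and $\cF=2g\cosh(q\phi)/q$. Therefore
\[
\frac\nu{d^2}=R(\phi):=\frac{1-q+R_2(\phi)}{4q\,G(\phi)^2}.
\]
If $\phi=0$, then $\nu=g^2+dg$ and $g\le d/(2G(0))$, which gives $\nu/d^2\le R(0)$. Since $\nu/d^2=R(\phi_*)$, it remains to show that $R$ is strictly increasing on $\{G>0\}$.

On that set,
\[
-\frac{d}{d\phi}\log G=\frac{\sinh\phi-\sinh q\phi}{G}\ge\frac{(1-q)\phi}{G(0)}=q\phi .
\]
Next, $0\le\partial_r(r\tanh r\phi)\le2r\phi$ for $r\geq0$. Integrating from $r=|3q-1|/2$ to $r=(1+q)/2$ gives
\[
0\le-\frac{d}{d\phi}\log R_2\le2q(1-q)\phi .
\]
Consequently $\frac{d}{d\phi}\log R\ge2q\phi-2q(1-q)\phi>0$ for $\phi>0$.
\end{proof}

\section{Estimates in moving frames}\label{s:frame}

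Fix $t\ge1$, and let $s\in[0,t]$ be the running time. For $p\le1$ we use a frame of constant speed,
\[
z_i(s)=i-2\sigma\lambda s-\sqrt t,\qquad L=t^{1/3},\qquad \sigma=L\sinh(1/L).
\]
For $1<p<2$ we use a frame that is carried by the solution,
\begin{equation}\label{frame}
z_i(s)=\Big(\frac1q+\frac a2\Big)i+\sum_{j>i}v_j(s)-(2+d)s,\qquad L=\sqrt t .
\end{equation}
In both cases $z_i$ is increasing in $i$ and nondecreasing in $\theta$. Hence
\[
J(\theta,\zeta)=\min\{i\ge0:\ z_i(t)>\zeta\}
\]
is nonincreasing in $\theta$. We average over the shift $\zeta\in\mathbb R$ with the distribution function $h(z)=1/(1+e^{-z/L})$, and write $\E$ for this average. Note that $\E\zeta=0$ and $\E|\zeta|\le CL$.

\begin{lemma}\label{l:frame}
For all $0<\theta<1$, we have $\E\,\ell_{J(\theta,\zeta)}(t)\le C\sqrt t$.
\end{lemma}

\begin{proof}
Write $h_i=h(z_i(s))$. The series below converge exponentially and may be differentiated term by term.

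\paragraph{The case $0<p\le1$.} Let $\pi_0=h_0$, $\pi_i=h_i-h_{i-1}$ for $i\geq1$, and $I(s)=\sum_{i\ge0}\pi_i\ell_i$. Then $I(t)=\E\,\ell_J(t)$ and $I(0)\le C\sqrt t$. By \eqref{elld},
\[
\dot I=-\sum_{i\ge0}\pi_i\cQ(u_i,u_{i+1})-2\sigma\lambda\sum_{i\ge0}h'(z_i)\,\cE(v_{i+1}).
\]
Applying \eqref{ineq1} to the terms with $i\ge1$ gives
\[
\dot I\le C(1+u_1)\pi_0+\lambda\sum_{i\ge0}\big[\pi_i\mathbf 1_{i\ge1}+\pi_{i+1}-2\sigma h'(z_i)\big]\cE(v_{i+1}).
\]
We have
\[
h(z+1)-h(z-1)=\frac{\sinh(1/L)}{\cosh(z/L)+\cosh(1/L)},\qquad 2\sigma h'(z)=\frac{\sinh(1/L)}{\cosh(z/L)+1}.
\]
The ratio of the second expression to the first lies in $[1,\cosh(1/L)]$. So every bracket in the sum is nonpositive, and the brackets add up to at least $-2\pi_0-CL^{-2}$. Since $\cE\ge-C$,
\[
\dot I\le C(1+u_1)\pi_0+CL^{-2}.
\]
Now $\pi_0\le e^{-t^{1/6}}$, and $u_1\le Ct$ by Lemma \ref{l:apriori}. Integration gives $I(t)\le C\sqrt t$.

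\paragraph{The case $1<p<2$.} Write $e_i=e(u_i)$, and let $\cD_i,\cF_i$ be the values of $\cD,\cF$ at $(u_i,u_{i+1})$. Put $\tilde\ell_i=\ell_i+cz_i$. From \eqref{elld} and \eqref{frame},
\[
z_{i+1}-z_{i-1}=\cD_i,\qquad \dot z_i=-\cF_i,\qquad \tilde\ell_{i-1}-\tilde\ell_i=e_i-k,\qquad \frac{d\tilde\ell_i}{ds}=-(u_iu_{i+1}+\nu).
\]
Let $\rho_0=(h_0+h_1)/2$, $\rho_i=(h_{i+1}-h_{i-1})/2$ for $i\geq1$, and $I(s)=\sum_{i\ge0}\rho_i\tilde\ell_i$. The weights $\rho_i$ sum to one. Since $\tilde\ell_i(0)\le ki$ and $z_i(0)\ge i$, we have $I(0)\le CL$. Summation by parts gives
\begin{align*}
\dot I={}&\sum_{i\ge1}\Big[\tfrac12h'(z_i)\,\cF_i\,(2k-e_i-e_{i+1})-\rho_i\,(u_iu_{i+1}+\nu)\Big]\\
&+\tfrac12h'(z_0)\,\cF_0\,(k-e_1)-\rho_0\,(u_0u_1+\nu).
\end{align*}
The second line is at most $C/L$. Indeed $h'\le1/L$, and $u_1\le C$ whenever $e_1<k$.

For the first line, let $P_i=[\cF_i(2k-e_i-e_{i+1})]_+$. In the same way $P_i\le C$, and \eqref{ineq2} gives $P_i\le\cD_i(u_iu_{i+1}+\nu)$. Since $h'(z+r)\ge e^{-|r|/L}h'(z)$,
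\[
2\rho_i=\int_{z_{i-1}}^{z_{i+1}}h'\ge h'(z_i)\,L\big(1-e^{-\cD_i/L}\big)\ge\frac{h'(z_i)}{1/\cD_i+1/L}.
\]
The $i$th term of the sum is therefore at most
\[
\rho_iP_i\Big(\frac1{\cD_i}+\frac1L\Big)-\rho_i(u_iu_{i+1}+\nu)\le\frac{C\rho_i}L .
\]
Hence $\dot I\le C/L$, and $I(t)\le C\sqrt t$.

Finally, $I(t)=\frac12\E\big(\tilde\ell_J+\tilde\ell_{(J-1)_+}\big)\ge\E\,\tilde\ell_J-k/2$. Since $z_J>\zeta$ and $\E\zeta=0$, we also have $\E\,\ell_J\le\E\,\tilde\ell_J$.
\end{proof}

\section{Dispersive shock waves}\label{s:dsw}

We now prove Theorem \ref{t:main}. Assume \eqref{hyp}. For bounded $t$, \eqref{main} follows from Lemma \ref{l:apriori}. We may therefore take $t$ large, so that $\varepsilon=t^{-1/4}<\theta^*$.

\subsection{The solution is close to a reparametrized fan}

Fix $\zeta$ and abbreviate $J(\theta)=J(\theta,\zeta)$. Define a nonincreasing sequence by
\[
\theta_j=\inf\{\theta\in[\varepsilon,\theta^*):J(\theta)<j\},
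\]
with $\theta_j=\theta^*$ if the set is empty. For almost every $\theta\in(\varepsilon,\theta^*)$, we have $\theta_j>\theta$ exactly when $j\le J(\theta)$. Let $U_j=\alpha(\theta_j)$ for odd $j$ and $U_j=\beta(\theta_j)$ for even $j$. Set $\omega_j=\omega(\theta_j)$, $\omega^*=\omega(\theta^*)$ and
\[
H(\zeta)=\sum_{j=1}^N\omega_j\,\eta(v_j|U_j)\ge0 .
\]

Integrating \eqref{ell} by means of \eqref{weight} and \eqref{prim}, we obtain
\begin{align*}
\int_\varepsilon^{\theta^*}\ell_{J(\theta)}\,|\omega'|\,d\theta={}&\sum_{j\ge1}\Big[\omega_j\big(F(v_j)-\beta(\theta_j)v_j\big)+W(\theta_j)-W(\varepsilon)\Big]\\
&-\omega^*\sum_{j\ge1}\big(F(v_j)-bv_j\big)+t\,\Big[\omega(1-\alpha)(1-\beta)\Big]_{\theta=\varepsilon}^{\theta=\theta^*}.
\end{align*}
The quantity $\omega(1-\alpha)(1-\beta)$ is negative at $\varepsilon$ and equals $\omega^*(1-b)^2-(1-b)$ at $\theta^*$. By \eqref{totals}, the second line is thus at least
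\[
-(1-b)t\ge-\sum_{j\ \mathrm{odd}}v_j-1 .
\]
Because $\omega\alpha=\omega\beta+1$, this odd sum is exactly what turns $\beta(\theta_j)$ into $U_j$:
\[
\int_\varepsilon^{\theta^*}\ell_{J(\theta)}\,|\omega'|\,d\theta\ge\sum_{j\ge1}\Big[\omega_j\big(F(v_j)-U_jv_j\big)+W(\theta_j)-W(\varepsilon)\Big]-1 .
\]

The terms with $j>N$ contribute at least $-C/\varepsilon$, by \eqref{apriori} and the monotonicity of $W$. For $j\le N$, the difference $W(\theta_j)-\omega_j\eta(0|U_j)$ is $(-1)^j$ times a fixed Lipschitz function of $\theta_j$. Its sum is bounded, since $\theta_j$ is monotone. Lastly, $NW(\varepsilon)\le Ct\varepsilon$. Hence
\[
H(\zeta)\le\int_\varepsilon^{\theta^*}\ell_{J(\theta,\zeta)}\,|\omega'|\,d\theta+Ct^{3/4}.
\]

We average over $\zeta$. Lemma \ref{l:frame} and $\omega(\varepsilon)\le t^{1/4}$ give $\E(H+|\zeta|)\le Ct^{3/4}$. We can therefore fix $\zeta$ so that
\begin{equation}\label{H}
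H+|\zeta|\le Ct^{3/4}.
\end{equation}
By \eqref{coerc} and the Cauchy--Schwarz inequality,
\begin{equation}\label{close}
\sum_{j=1}^N|u_j^\gamma-U_j^\gamma|\le C\sqrt{NH}\le Ct^{7/8}.
\end{equation}

\subsection{Location of the fan}

It remains to compare $\theta_j$ with $\Theta_b(j/t)$. For large $t$ we have $z_N(t)>\zeta$, and so $J(\theta)\le N$. For $p\le1$ this is clear. For $p>1$ it follows from $z_N\ge(N-2t)/q-C$.

Let $\delta(\theta)=2\lambda t-J(\theta)$. We first show that
\begin{equation}\label{delta}
\delta(\theta)\le Ct^{7/8},\qquad \varepsilon\le\theta<\theta^* .
\end{equation}
For $p\le1$ this is immediate from $z_J>\zeta$ and \eqref{H}.

Let $p>1$, fix $\theta$, and evaluate $J,\beta,\cD_*$ at this $\theta$. Sites $j>J$ have $\theta_j\le\theta$, and so $U_j\ge\beta$. Since $F''=f^p$ is increasing,
\[
\eta(v_j|U_j)\ge\tfrac12\beta^p\,[v_j-V(U_j)]_+^2 .
\]
Moreover, $V(U_j)-\bar V(\theta_j)$ alternates in sign, and its modulus is monotone and at most $C\beta^{-p/2}$. Using \eqref{apriori} and \eqref{H}, we find
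\[
\sum_{j>J}v_j\le\sum_{J<j\le N}\bar V(\theta_j)+C\beta^{-p/2}t^{7/8}.
\]
By the definition of $\theta_j$,
\[
\sum_{J<j\le N}\bar V(\theta_j)=N\bar V(\varepsilon)+\int_\varepsilon^\theta J(r)\bar V'(r)\,dr-J\,\bar V(\theta).
\]
Now $\bar V(\varepsilon)\le0$ and $\cD_*/2=1/q+a/2-\bar V(\theta)$. The inequality $z_J>\zeta$ therefore yields
\[
\tfrac12\cD_*J+\int_\varepsilon^\theta J(r)\bar V'(r)\,dr\ge(2+d)t-C\beta^{-p/2}t^{7/8}.
\]
On the other hand, \eqref{ode} and $\lambda\cD_*=\cF_*$ give the identity
\[
\lambda\cD_*+\int_0^\theta2\lambda(r)\bar V'(r)\,dr=2+d .
\]
Multiply this identity by $t$ and subtract the preceding inequality. Since $\cD_*\ge\alpha/\lambda\ge\beta^{-p/2}$ and $|\bar V'(r)|\le C\beta^{-p/2}$ for $r\le\theta$, we obtain
\[
\delta_+(\theta)\le C\int_\varepsilon^\theta\delta_+(r)\,dr+Ct^{7/8}.
\]
Gronwall's inequality proves \eqref{delta}.

The opposite bound comes from the mass of the odd sites. For odd $j$ we have $1\le U_j\le2^{1/\gamma}$. Convexity then gives $|v_j-V(U_j)|\le C(\sqrt\eta+\eta)$ with $\eta=\eta(v_j|U_j)$. The sequence $V_\alpha(\theta_j)$ is nonnegative and nonincreasing, so \eqref{totals}, \eqref{apriori} and \eqref{H} imply
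\[
\int_\varepsilon^{\theta^*}JV_\alpha'\,d\theta\le\sum_{j\le N}V_\alpha(\theta_j)\le2\sum_{j\le N\ \mathrm{odd}}V_\alpha(\theta_j)\le2(1-b)t+Ct^{7/8}.
\]
By \eqref{ode}, $\int_0^{\theta^*}2\lambda tV_\alpha'\,d\theta=2(1-b)t$. Hence $\int_\varepsilon^{\theta^*}\delta\,V_\alpha'\,d\theta\ge-Ct^{7/8}$. Together with \eqref{delta} and $C^{-1}\le V_\alpha'\le C$, this gives $\int_\varepsilon^{\theta^*}|\delta|\,d\theta\le Ct^{7/8}$.

For $0<\theta<\theta^*$, we have $\Theta_b(j/t)>\theta$ exactly when $j<2\lambda(\theta)t$. Integrating over level sets,
\[
\sum_{j=1}^N|\theta_j-\Theta_b(j/t)|\le N\varepsilon+\int_\varepsilon^{\theta^*}(|\delta|+1)\,d\theta\le Ct^{7/8}.
\]
Since $U_j^\gamma=1+(-1)^{n}\theta_j$, this estimate, \eqref{close} and \eqref{apriori} give \eqref{main} with $j$ in place of $|n|=j-1$. That replacement changes the sum by at most one, because $\Theta_b$ is monotone. This proves \eqref{main} under \eqref{hyp}, and hence parts (a) and (c).

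\subsection{A positive right state}

Let $1<p<2$. The full lattice is locally well posed in $\ell^\infty$ and preserves positivity. Put $t_1=\kappa_p(u^+)^{-\mu}$, and assume $t_1\ge1$, since otherwise there is nothing to prove.

As long as $u_j\le1$ for all $j\le0$, Lemma \ref{l:apriori} applies to the sites $j\ge1$ and gives $u_1\le C(1+t)^{1/(2-p)}$. For $j\le0$ we have $\frac{d}{dt}m(u_j)\ge-u_{j+1}$. Therefore, for $t\le t_1$ and $\kappa_p$ small,
\[
m(u_j)\ge m(u^+)-Ct_1^{(3-p)/(2-p)}\ge\tfrac12m(u^+).
\]
That is, $u_j\le2^{1/q}u^+$ for all $j\le0$. Since $\mu<1$, we have $u^+\le u^+t_1\le\kappa_p$. If also $2^{1/q}\kappa_p<1$, then $\sup_{j\le0}u_j<1$ and $\int_0^tu_0\,ds<1$. By continuity, the solution exists and satisfies \eqref{hyp} up to time $t_1$. This proves part (b). \qed

\section{Blow-up}\label{s:blow}

We prove Theorem \ref{t:blow}, again with $u^-=1$ and the index $j$. Let $p>2$ and
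\[
c_0=3^{-1/(p-2)},\qquad M=\frac{2}{(p-2)c_0},\qquad t_*=\frac2{(p-1)c_0}.
\]
Assume $u^+\le c_0/4$, and suppose that the solution stays bounded on $[0,t_*]$.

As long as $u_2\ge c_0$ and $u_0\le2u^+$, we have
\begin{equation}\label{riccati}
\dot u_1\ge\tfrac12c_0u_1^p,\qquad\text{and hence}\qquad \int_0^tu_1\,ds\le\frac2{c_0}\int_1^\infty u^{1-p}du=M .
\end{equation}
If $u^+=0$, then $u_0\equiv0$. Otherwise $\frac{d}{dt}u_0^{1-p}\ge-(p-1)u_1$, so that $u_0^{1-p}\ge(u^+)^{1-p}-(p-1)M$. This gives $u_0<2u^+$ when $u^+$ is small.

Next,
\[
\frac{d}{dt}\big(u_1^{2-p}+u_2^{2-p}\big)=(p-2)(u_0u_1-u_2u_3)\le(p-2)u_0u_1 .
\]
Thus $u_2^{2-p}\le2+2(p-2)Mu^+<3$ for small $u^+$, which means $u_2>c_0$.

Both conditions therefore persist on $[0,t_*]$. But \eqref{riccati} gives $u_1^{1-p}\le1-t/t_*$, which contradicts boundedness. \qed

\section{Comparison with DSW fitting}\label{s:fit}

We return to the index $n$. For $u^+=0$, Theorem \ref{t:main} shows that the DSW fills the region $-2(u^-)^pt<n\le0$ and has wavenumber $\pi$ throughout. Its two envelopes are
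\[
u^-\left(1\pm\sqrt{1-\Big(\frac{|n|}{2(u^-)^pt}\Big)^{2/p-1}}\right)^{2/(2-p)} .
\]
These statements hold in the sense of \eqref{main}: for any fixed tolerance, there are $O(t^{7/8})$ exceptional sites. For $p=1$ we recover the leading term of the formal expansion in \cite{ASu}.

The table compares the trailing edge with the limits, as $u^+\to0$, of the three fitting predictions in \cite{Yang}.

\begin{center}
\begin{tabular}{lcc}
\hline
 & speed $s^-$ & wavenumber $k^-$\\
\hline
Theorem \ref{t:main} & $-2(u^-)^p$ & $\pi$\\
Fitting for the lattice & $-2(u^-)^p$ & $\pi$\\
Fitting for the non-regularized model & $-4(u^-)^p$ & $\sqrt6$\\
Fitting for the regularized model & $0$ & $\infty$\\
\hline
\end{tabular}
\end{center}

At the maximal jump, the lattice prediction for the trailing edge is thus exact for all $0<p<2$, while the predictions of both scalar models are wrong at leading order.

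The theorem also gives the interior of the wave, which fitting does not provide. For example, the upper envelope reaches the height $2^{2/(2-p)}u^-$. For the exponents $p=1/2$ and $p=2/3$ simulated in \cite{Yang}, this is $2^{4/3}u^-$ and $2^{3/2}u^-$. The height diverges as $p\to2$, and for $p>2$ Theorem \ref{t:blow} shows that large jumps produce blow-up instead of a DSW.

\section{Conclusions and future directions}\label{s:concl}

We have proved that the two-component model \eqref{qc} describes the strongest DSW of the lattice \eqref{lattice} for all time, on the sharp range $0<p<2$. For $1<p<2$ this gives a model, with an error bound, for the large-jump regime left open in \cite{Yang}. The argument uses only the conservation of energy and of the mass on each sublattice.

Several questions remain. We have not determined the limit $t\to\infty$ of the unclamped Riemann problem with fixed $u^+>0$, where the wavenumber is expected to vary across the wave. For $p<1$, we do not claim that the solution in Theorem \ref{t:main}(a) is the limit of solutions with $u^+\to0$, since those may invade the region $n\geq1$. We do not expect the exponent $7/8$, or the time scale in part (b), to be optimal. Finally, a uniform estimate in place of \eqref{main} would require ruling out a sparse set of localized waves.

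\begin{thebibliography}{99}

\bibitem{El} G.~A. El. Resolution of a shock in hyperbolic systems modified by weak dispersion. \emph{Chaos}, 15:037103, 2005.

\bibitem{EH} G.~A. El and M.~A. Hoefer. Dispersive shock waves and modulation theory. \emph{Physica D}, 333:11--65, 2016.

\bibitem{VDO} S. Venakides, P. Deift, and R. Oba. The Toda shock problem. \emph{Comm. Pure Appl. Math.}, 44:1171--1242, 1991.

\bibitem{Sprenger} P. Sprenger, C. Chong, E. Okyere, M. Herrmann, P.~G. Kevrekidis, and M.~A. Hoefer. Hydrodynamics of a discrete conservation law. \emph{Stud. Appl. Math.}, 153:e12767, 2024.

\bibitem{Yang} S. Yang. Quasi-continuum approximations for nonlinear dispersive waves in general discrete conservation laws. arXiv:2509.04630, 2025.

\bibitem{Yamilov} R. Yamilov. Symmetries as integrability criteria for differential difference equations. \emph{J. Phys. A}, 39:R541--R623, 2006.

\bibitem{Yang2} S. Yang. Nonlinear dispersive waves in the discrete modified KdV equation. arXiv:2604.02703, 2026.

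\bibitem{LL} C.~D. Levermore and J.-G. Liu. Large oscillations arising in a dispersive numerical scheme. \emph{Physica D}, 99:191--216, 1996.

\bibitem{TR} C.~V. Turner and R.~R. Rosales. The small dispersion limit for a nonlinear semidiscrete system of equations. \emph{Stud. Appl. Math.}, 99:205--254, 1997.

\bibitem{AS} V.~E. Adler and A.~B. Shabat. Volterra chain and Catalan numbers. arXiv:1810.13198, 2018.

\bibitem{ASu} V.~E. Adler and B.~I. Suleimanov. Self-similar asymptotics in the decay problem for the Volterra lattice with zero boundary condition. arXiv:2606.13137, 2026.

\bibitem{Dafermos} C.~M. Dafermos. The second law of thermodynamics and stability. \emph{Arch. Ration. Mech. Anal.}, 70:167--179, 1979.

\bibitem{DiPerna} R.~J. DiPerna. Uniqueness of solutions to hyperbolic conservation laws. \emph{Indiana Univ. Math. J.}, 28:137--188, 1979.

\bibitem{KV} M.-J. Kang and A.~F. Vasseur. Criteria on contractions for entropic discontinuities of systems of conservation laws. \emph{Arch. Ration. Mech. Anal.}, 222:343--391, 2016.

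\bibitem{Wagner} D.~H. Wagner. Equivalence of the Euler and Lagrangian equations of gas dynamics for weak solutions. \emph{J. Differential Equations}, 68:118--136, 1987.

\bibitem{Herrmann} M. Herrmann. Oscillatory waves in discrete scalar conservation laws. arXiv:1008.4856, 2010.

\end{thebibliography}

\end{document}
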